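\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\str#1{\mathbf{#1}}
\def\F{\mathbb F_2}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title[EPPA for two-graphs by a change of basis]{EPPA for two-graphs and antipodal metric spaces by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril proved coherent EPPA for integer-valued antipodal metric spaces of diameter 3, and deduced EPPA for two-graphs and for graphs with switching automorphisms. We give a simpler, self-contained proof. Taken modulo 2, the metric is the restriction of a symplectic form. Each partial automorphism is extended by a change of basis, which makes coherence immediate.

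The same bases give coherent EPPA for two-graphs, a recent theorem of Brenner, Hubi\v cka and Kone\v cn\'y, with witnesses of exponential rather than doubly exponential size.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{two-graph} is a set of triples of vertices such that each four vertices contain an even number of these triples~\cite{Sei76}. A finite structure $\str B$ is an \emph{EPPA-witness} for its substructure $\str A$ if all \emph{partial automorphisms} of $\str A$ (isomorphisms between its substructures) extend to automorphisms of $\str B$. The witness is \emph{coherent} if the extensions can be chosen to respect composition. A class has the (coherent) \emph{extension property for partial automorphisms}, or (coherent) \emph{EPPA}, if it contains a (coherent) witness for each of its members. We give a short proof of the following.

\begin{theorem}\label{thm:twographs}
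Finite two-graphs have coherent EPPA. A two-graph with $n\geq 1$ vertices has a coherent EPPA-witness with $2^{2n-1}$ vertices.
\end{theorem}

The study of EPPA began with Hrushovski's theorem for graphs~\cite{Hru92}. For two-graphs it was established by Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN20}, in answer to a question of Macpherson. Coherence was left open there and was recently proved by Brenner, Hubi\v cka and Kone\v cn\'y~\cite{BHK26}.

\medskip

Two-graphs describe graphs up to switching. Write $g,h$ for the $\F$-valued adjacency functions of graphs $\str G,\str H$. A bijection $f\colon G\to H$ is a \emph{switching isomorphism} if there is $s\colon G\to\F$ with
\begin{equation}\label{eq:switch}
h(f(x),f(y))=g(x,y)+s(x)+s(y)\qquad\text{for all }x,y\in G.
\end{equation}
When $\str G=\str H$ it is a \emph{switching automorphism}. The next statement is \cite[Theorem~1.2]{EHKN20} with coherence added.

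\begin{theorem}\label{thm:switching}
Every finite graph $\str G$ is an induced subgraph of a finite graph $\str H$ such that each switching isomorphism $f$ between induced subgraphs of $\str G$ extends to a switching automorphism $\tilde f$ of $\str H$. The assignment $f\mapsto\tilde f$ can be chosen to be coherent and to send isomorphisms to automorphisms.
\end{theorem}

As in~\cite{EHKN20}, both results come from a construction for metric spaces. By an \emph{antipodal space} we mean an integer-valued antipodal metric space of diameter~3. That is, all distances lie in $\{0,1,2,3\}$, each point $x$ has exactly one point $\bar x$ at distance~3, and no triangle has sides $2,2,3$. The main theorem of~\cite{EHKN20}, and of this note, is:

\begin{theorem}\label{thm:antipodal}
The class of finite antipodal spaces has coherent EPPA.
\end{theorem}

The earlier proofs use valuation functions, a method going back to Hodkinson and Otto~\cite{HO03}. In~\cite{EHKN20} one completes a partial permutation of the antipodal pairs in an order-preserving way, determines which entries of the valuations must be flipped, and computes how the flips compose. To get Theorem~\ref{thm:twographs}, the authors of~\cite{BHK26} also enlarge the index set to size $\operatorname{lcm}(1,\dots,n)$, lift the automorphism group of each substructure, repeat its action on blocks, and apply a separate criterion for coherence.

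None of these steps is needed here. We place $\str A$ in a symplectic space over $\F$ and fix one basis for each substructure. A partial automorphism is extended by sending the basis of its domain to the basis of its range.

The ingredients have a history. Two-graphs defined by symplectic forms are classical~\cite{Sei76}. Graphs are embedded in symplectic spaces over $\F$ by Godsil and Royle~\cite{GR01}, and by Yang, Boja\'nczyk and Klin~\cite{YBK26} in order to approximate the random graph. Enlarging a subspace to a non-degenerate one and matching the orthogonal complements is a standard way to prove Witt's extension theorem for alternating forms (see~\cite{Tay92} for that theorem, which we do not use). EPPA for such forms is recorded in~\cite[Section~1]{HKN22}, with credit to Evans, and coherent EPPA for bilinear pairings over $\F$ is proved in~\cite[Theorem~4.3]{BHJN26}. Finally, our vectors $x^D$ have a counterpart in the pull-back along a retraction used in~\cite[Section~3]{BHK26}. What we add is the realisation of the witness as an affine hyperplane, together with a choice of bases that serves all three theorems.

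\section{Notation and preliminaries}
Structures are written in bold and their vertex sets in italics. Substructures are induced. We write $[P]\in\F$ for the truth value of a statement $P$.

\subsection{Coherent EPPA}
Following Siniora and Solecki~\cite{SS20}, an assignment $\varphi\mapsto\widehat\varphi$ of extensions is \emph{coherent} if $\widehat{\psi\varphi}=\widehat\psi\,\widehat\varphi$ whenever the range of $\varphi$ equals the domain of $\psi$. The empty map can be composed in this sense only with itself, and we always extend it by the identity. From now on all structures and maps are non-empty.

\subsection{Antipodal spaces}
Suppose that the edges of a complete graph have lengths in $\{1,2,3\}$, and that those of length 3 form a perfect matching $x\leftrightarrow\bar x$. This is an antipodal space if and only if
\begin{equation}\label{eq:antipodal}
d(x,y)+d(\bar x,y)=3\qquad\text{for all }x,y.
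\end{equation}
Indeed, the triangle inequality excludes only the triangle $1,1,3$, and the definition further excludes only $2,2,3$.

Call a set \emph{closed} if it is invariant under $x\mapsto\bar x$. By~\eqref{eq:antipodal}, the rule $\varphi(\bar x)=\overline{\varphi(x)}$ extends any partial automorphism to one between closed sets, and this operation respects composition. It therefore suffices to treat closed domains and ranges.

\subsection{Symplectic spaces}
A \emph{symplectic space} is a finite $\F$-vector space with a non-degenerate alternating (hence symmetric) bilinear form. The only fact we need is the usual Gram--Schmidt procedure.

\begin{lemma}\label{lem:gs}
Let $U$ be a non-degenerate subspace of a symplectic space $V$. Any basis of $U$ can be completed to a basis of $V$ by vectors $z_1,\dots,z_{2k}$ orthogonal to $U$ such that $\ip{z_i}{z_j}=1$ exactly when $\{i,j\}=\{2\ell-1,2\ell\}$ for some $\ell$.
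\end{lemma}
\begin{proof}
As $U\cap U^\perp=0$, we have $V=U\oplus U^\perp$. If $U\neq V$, take a non-zero $z_1\in U^\perp$. Since $V$ is non-degenerate, some $z_2\in U^\perp$ has $\ip{z_1}{z_2}=1$. The span of $U,z_1,z_2$ is again non-degenerate, and we repeat.
\end{proof}

\section{EPPA for antipodal metric spaces}\label{sec:antipodal}
Let $\str A$ be an antipodal space with $2n$ points. Let $M$ be the set of its antipodal pairs $\{x,\bar x\}$, and let $X$ contain one point from each pair. On the $\F$-vector space $V$ with basis $X\cup M$, define a symmetric bilinear form by
\begin{equation}\label{eq:form}
\ip xy=d_{\str A}(x,y)\bmod 2,\qquad \ip xm=[x\in m],\qquad \ip m{m'}=0
\end{equation}
for $x,y\in X$ and $m,m'\in M$. The Gram matrix has zero diagonal and block form $\left(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\right)$, so it is invertible and $V$ is symplectic. Put
\[
e=\sum_{m\in M}m\qquad\text{and}\qquad B=\{v\in V:\ip ve=1\}.
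\]
For $v,w\in B$ let $d_{\str B}(v,v)=0$ and $d_{\str B}(v,v+e)=3$, and in all other cases let $d_{\str B}(v,w)$ be the element of $\{1,2\}$ with parity $\ip vw$. Any linear bijection of $V$ which preserves the form and fixes $e$ restricts to an automorphism of $\str B$.

We have $X\subseteq B$. For $x\in X$ we identify $\bar x$ with $x+e\in B$.

\begin{lemma}\label{lem:B}
$\str B$ is an antipodal space, $\str A$ is its substructure, and~\eqref{eq:form} holds for all $x,y\in A$.
\end{lemma}
\begin{proof}
The pairs $\{v,v+e\}$ partition $B$, and $\ip{v+e}w=\ip vw+1$ for $v,w\in B$. So $\str B$ satisfies~\eqref{eq:antipodal}. Replacing $x$ by $\bar x$ changes both sides of the first equation in~\eqref{eq:form} and neither side of the second, and likewise for $y$. Hence~\eqref{eq:form} holds on all of $A$. Thus $d_{\str A}$ and $d_{\str B}$ have the same parity and the same antipodal pairs on $A$, so they agree there.
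\end{proof}

Now we fix a basis of $V$ for every closed $D\subseteq A$. Choose any partition of $M$ in which each part has exactly one pair contained in $D$. For $x\in D$, let $x^D\in V$ be the sum of the part containing $\{x,\bar x\}$. Then $\bar x^D=x^D$, and for $x,y\in D$,
\begin{equation}\label{eq:dual}
\ip x{y^D}=\bigl[x\in\{y,\bar y\}\bigr],\qquad \ip{x^D}{y^D}=0,\qquad \sum_{x\in D\cap X}x^D=e.
\end{equation}
The vectors $x$ and $x^D$, for $x\in D\cap X$, again have a Gram matrix of the form $\left(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\right)$. So they form a basis of a non-degenerate subspace $U_D$. This subspace contains $e$, and hence all of $D$. Use Lemma~\ref{lem:gs} to complete them to a basis of $V$ by vectors $z^D_1,\dots,z^D_{2n-|D|}$. We call the result the \emph{$D$-basis}.

\begin{prop}\label{prop:main}
For every partial automorphism $\varphi\colon D\to E$ of $\str A$ between closed sets, there is a unique linear map $\widehat\varphi\colon V\to V$ such that
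\begin{equation}\label{eq:ext}
x\mapsto\varphi(x),\qquad x^D\mapsto\varphi(x)^E,\qquad z_i^D\mapsto z_i^E
\end{equation}
for all $x\in D$ and all $i$. It fixes $e$ and preserves the form. These maps make $\str B$ a coherent EPPA-witness for $\str A$.
\end{prop}
\begin{proof}
Define $\widehat\varphi$ by~\eqref{eq:ext} on the $D$-basis. Since $\varphi$ maps the antipodal pairs of $D$ bijectively to those of $E$, the last equation of~\eqref{eq:dual} gives $\widehat\varphi(e)=e$. Therefore $\widehat\varphi(\bar x)=\varphi(x)+e=\varphi(\bar x)$ for $x\in D\cap X$, and~\eqref{eq:ext} holds for every $x\in D$.

The products of the basis vectors are preserved. Those among the $x$ and $x^D$ are determined by distances, by~\eqref{eq:form} and~\eqref{eq:dual}. The vectors $z_i^D$ and $z_i^E$ are orthogonal to $U_D$ and $U_E$ respectively, and $\ip{z_i^D}{z_j^D}=\ip{z_i^E}{z_j^E}$. So $\widehat\varphi$ preserves the form, and it is bijective because the form is non-degenerate. Hence it restricts to an automorphism of $\str B$ extending $\varphi$.

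Finally, if $\psi\colon E\to F$ is another partial automorphism, then $\widehat\psi\,\widehat\varphi$ satisfies~\eqref{eq:ext} for $\psi\varphi$. By uniqueness it equals $\widehat{\psi\varphi}$.
\end{proof}

\section{Proofs of the main results}
Proposition~\ref{prop:main} proves Theorem~\ref{thm:antipodal}. For the other two theorems we use, as~\cite{EHKN20} does, the classical passage between graphs, double covers and two-graphs~\cite{Sei76}.

\begin{proof}[Proof of Theorem~\ref{thm:switching}]
Give the edges of $\str G$ length 1 and its non-edges length 2. Add a new point $\bar x$ for each $x\in G$, and put $d(\bar x,\bar y)=d(x,y)$ and $d(\bar x,y)=3-d(x,y)$. By~\eqref{eq:antipodal} this is an antipodal space $\str A$. Apply Section~\ref{sec:antipodal} with $X=G$, and let $\str H$ be the graph on $B$ with adjacency function $\ip vw$. It induces $\str G$ on $X$.

Let $f\colon P\to Q$ be a switching isomorphism between induced subgraphs of $\str G$, with $s$ as in~\eqref{eq:switch}, and let $D$ and $E$ be the closures of $P$ and $Q$. The map $\varphi(x)=f(x)+s(x)e$ on $P$ satisfies
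\[
\ip{\varphi(x)}{\varphi(y)}=\ip{f(x)}{f(y)}+s(x)+s(y)=\ip xy.
\]
It is injective and neither its domain nor its range contains an antipodal pair. So it preserves distances, and we regard it as a partial automorphism $D\to E$ of $\str A$. Put
\[
t=\sum_{x\in P}s(x)\,x^D\qquad\text{and}\qquad \tilde f(v)=\widehat\varphi\bigl(v+\ip vt\,e\bigr).
\]
As $\ip et=0$, the linear map $v\mapsto v+\ip vt\,e$ is its own inverse, and it preserves $B$. Thus $\tilde f$ permutes $B$, and for $v,w\in B$,
\[
\ip{\tilde f(v)}{\tilde f(w)}=\ip vw+\ip vt+\ip wt.
\]
So $\tilde f$ is a switching automorphism of $\str H$.

We have $\ip xt=s(x)$ for $x\in P$, while $t$ is orthogonal to the rest of the $D$-basis. Hence $\tilde f$ is the linear map
\[
x\mapsto f(x),\qquad x^D\mapsto f(x)^E,\qquad z_i^D\mapsto z_i^E\qquad(x\in P).
\]
This shows at once that $\tilde f$ extends $f$, that it does not depend on $s$, and that $f\mapsto\tilde f$ is coherent. If $f$ is an isomorphism, take $s=0$. Then $t=0$ and $\tilde f$ is an automorphism.
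\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twographs}]
For a graph $\str G$, let $T(\str G)$ be the two-graph whose triples are those spanning an odd number of edges. Every two-graph $\str T$ has this form. Indeed, fix a vertex $o$ and join $x$ to $y$ when $\{o,x,y\}$ is a triple of $\str T$. The parity condition on $\{o,x,y,z\}$ then gives $\str T=T(\str G)$.

A bijection $f$ between two graphs is an isomorphism of their two-graphs exactly when $\delta(x,y)=g(x,y)+h(f(x),f(y))$ sums to zero around every triangle. This is equivalent to~\eqref{eq:switch}: for the non-trivial direction, fix a vertex $u$ and take $s(x)=\delta(u,x)$. So if $\str T=T(\str G)$ and $\str H$ is the graph constructed above, then $T(\str H)$ is a coherent EPPA-witness for $\str T$. It has $|B|=2^{2n-1}$ vertices.
\end{proof}

\section{Remarks}
\begin{remark}
An isomorphism of two-graphs has two lifts to the antipodal spaces, and they differ by the antipodal map of the domain. In~\cite[Section~4]{EHKN20} this is identified as the obstacle to coherence for two-graphs. It disappears in our construction: for every closed $D$, the extension~\eqref{eq:ext} of the antipodal map of $D$ is $v\mapsto v+\ip ve\,e$, which is the antipodal map of the whole of $\str B$.
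\end{remark}

\begin{remark}
For an antipodal space with $2n$ points, our witness has $2^{2n-1}$ points, whereas that of~\cite{EHKN20} has only $n2^n$. The vertices used there correspond to the vectors with a single non-zero coordinate in $X$. Admitting the whole hyperplane is what allows arbitrary changes of basis. For coherent witnesses of two-graphs the comparison goes the other way: the witness of~\cite{BHK26} has $N2^{N-1}$ vertices, where $N=\operatorname{lcm}(1,\dots,n)$ is itself exponential in $n$.
\end{remark}

\begin{thebibliography}{EHKN20}

\bibitem[BHJN26]{BHJN26}
S.~Brenner, J.~Hubi\v cka, C.~Jahel, and J.~Ne\v set\v ril.
Parity obstructions to precompact Ramsey expansions.
arXiv:2611.38698, 2026.

\bibitem[BHK26]{BHK26}
S.~Brenner, J.~Hubi\v cka, and M.~Kone\v cn\'y.
EPPA for reducts of the random graph.
arXiv:2610.39760, 2026.

\bibitem[EHKN20]{EHKN20}
D.~M. Evans, J.~Hubi\v cka, M.~Kone\v cn\'y, and J.~Ne\v set\v ril.
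EPPA for two-graphs and antipodal metric spaces.
\emph{Proc. Amer. Math. Soc.}, 148:1901--1915, 2020. arXiv:1812.11157.

\bibitem[GR01]{GR01}
C.~D. Godsil and G.~F. Royle.
Chromatic number and the 2-rank of a graph.
\emph{J. Combin. Theory Ser. B}, 81:142--149, 2001.

\bibitem[HKN22]{HKN22}
J.~Hubi\v cka, M.~Kone\v cn\'y, and J.~Ne\v set\v ril.
All those EPPA classes (strengthenings of the Herwig--Lascar theorem).
\emph{Trans. Amer. Math. Soc.}, 375:7601--7667, 2022. arXiv:1902.03855.

\bibitem[HO03]{HO03}
I.~Hodkinson and M.~Otto.
Finite conformal hypergraph covers and Gaifman cliques in finite structures.
\emph{Bull. Symbolic Logic}, 9:387--405, 2003.

\bibitem[Hru92]{Hru92}
E.~Hrushovski.
Extending partial isomorphisms of graphs.
\emph{Combinatorica}, 12:411--416, 1992.

\bibitem[Sei76]{Sei76}
J.~J. Seidel.
A survey of two-graphs.
In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Roma, 1973), Tomo I}, pages 481--511. Accad. Naz. Lincei, Rome, 1976.

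\bibitem[SS20]{SS20}
D.~Siniora and S.~Solecki.
Coherent extension of partial automorphisms, free amalgamation and automorphism groups.
\emph{J. Symb. Log.}, 85:199--223, 2020.

\bibitem[Tay92]{Tay92}
D.~E. Taylor.
\emph{The Geometry of the Classical Groups}.
Heldermann, Berlin, 1992.

\bibitem[YBK26]{YBK26}
J.~Yang, M.~Boja\'nczyk, and B.~Klin.
The finite length property of the Rado graph and friends.
In \emph{LICS 2026}, LIPIcs 380, article 82. Full version: arXiv:2605.21681.

\end{thebibliography}

\end{document}
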